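\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\eps{\varepsilon}
\def\sA{{\sf A}}\def\sB{{\sf B}}\def\sC{{\sf C}}\def\sD{{\sf D}}\def\sE{{\sf E}}
\def\sG{{\sf G}}\def\sH{{\sf H}}\def\sK{{\sf K}}\def\sV{{\sf V}}\def\sW{{\sf W}}
\def\proof{\medskip\noindent{\sc Proof.}\hskip 10pt}
\def\endproof{\hfill$\square$\bigskip}

\title{An irrational polygon whose outer billiard\\ has only periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\labelenumi}{$(\roman{enumi})$}
\maketitle

\begin{abstract}
Gutkin and Sim\'anyi conjectured in 1992 that the outer billiard about a
quasi-rational polygon has non-periodic orbits, unless the polygon is rational.
We disprove this conjecture. We exhibit an interval of quasi-rational dodecagons,
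all but countably many of them irrational, for which every orbit is periodic
and every bounded set meets only finitely many cells. The proof reduces the billiard
to a bounded map whose third iterate is a finite automaton moving on a fine lattice.
The automaton travels back and forth between two reflecting walls, and a congruence
modulo 6 prevents it from drifting along them.
\end{abstract}

\section{Introduction}

We consider the outer billiard about a regular hexagon with truncated corners.
In the plane $a+b+c=0$ of $\R^3$, let $\Pi_\eps$ be the convex dodecagon
\begin{equation}\label{eq:Polygon}
|a|,\ |b|,\ |c|\leq\frac32,\hskip 30pt
|a-c+\eps|,\ |b-a+\eps|,\ |c-b+\eps|\leq\frac52,
\end{equation}
where $\eps$ is small. The first three inequalities define the hexagon. The others
cut off its corners, alternately at the fractions $(1+2\eps)/3$ and $(1-2\eps)/3$
of the adjacent sides.

The {\it outer billiard map\/} $T$ of a convex polygon acts on the exterior of the
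polygon. One draws a support line through the point $z$, keeping the polygon on a
prescribed side, and reflects $z$ in the vertex of contact. The map is undefined
when this line contains a side. As is customary, an {\it orbit\/} is one along which
$T$ is always defined; this excludes a subset of a countable union of lines.
A {\it cell\/} is the set of all points whose forward orbits are reflected in a given
sequence of vertices. Moser \cite{Moser} proposed outer billiards as a model for
questions of stability in celestial mechanics.

Two classes of polygons play a central role. A polygon is {\it rational\/} if its
vertices belong to a lattice, and {\it irrational\/} otherwise. The
{\it quasi-rational\/} polygons, defined in section \ref{section:Preliminaries}, form
a larger class, which also contains the regular polygons. For a quasi-rational
polygon all orbits are bounded \cite{VivaldiShaidenko,Kolodziej,GutkinSimanyi},
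a property which fails for irrational kites \cite{SchwartzKites}. For a rational
polygon the orbits are discrete as well as bounded, and so they are all periodic.

Gutkin and Sim\'anyi \cite{GutkinSimanyi} conjectured the converse: a polygon which
is quasi-rational but not rational should have non-periodic orbits. This was confirmed
by renormalisation for the regular pentagon \cite{Tabachnikov:95}, and for the regular
polygons with 8, 10 and 12 sides \cite{BedarideCassaigne,Rukhovich}. Using scissors
congruence invariants, Belyi, Kanel-Belov, Rukhovich and Timorin \cite{BelyiEtAl} then
confirmed it for every irrational regular polygon, answering a question of Schwartz
\cite{SchwartzSurvey}. They record the general conjecture as an open problem
\cite[section 1.1]{BelyiEtAl}.

We show that the conjecture is false.

\bigskip\noindent
{\bf Theorem A.}{\sl\hskip 5pt
Let $\eps$ be irrational, with $0<\eps\leq 10^{-5}$. Then $\Pi_\eps$ is quasi-rational
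and not rational, and every orbit of its outer billiard is periodic.}

\bigskip
For these parameters the half-turns about the vertices generate a group whose
translations are dense in the plane, so the mechanism at work for rational polygons is
not available. Even so, the cells do not accumulate anywhere.

\bigskip\noindent
{\bf Theorem B.}{\sl\hskip 5pt
For every $\eps$ with $0<\eps\leq 10^{-5}$ there is a constant $C$ with the following
property. Every point $z$ at which all positive iterates of the outer billiard map of
$\Pi_\eps$ are defined is periodic, with period at most $C(1+|z|)$. In particular, a
bounded set meets only finitely many cells.}

\bigskip
Theorem A is the combination of theorem B and lemma \ref{lemma:QuasiRational}.
The proof of theorem B is self-contained, and its only computation is one table of
small integers, which can be checked by hand. Several devices are familiar. We follow an
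orbit from one strip to the next, as in \cite{GutkinSimanyi,SchwartzPinwheel}. We unfold
it into a lattice path, in the manner of the arithmetic graph of \cite{SchwartzKites}.
We analyse a nearly periodic map through transit maps and time-reversal symmetry,
a technique found in \cite{LowensteinVivaldi}. The new ingredient is the barrier of
theorem \ref{theorem:Barrier}.

In section \ref{section:Preliminaries} we introduce coordinates and check that
$\Pi_\eps$ is quasi-rational. In section \ref{section:Reduction} we reduce theorem B
to a statement about a bounded map $F$ (theorem \ref{theorem:F}).
The third iterate of $F$ is computed in section \ref{section:Automaton}, and the
barrier is constructed in section \ref{section:Tracks}.
Theorem \ref{theorem:F} is proved in section \ref{section:Confinement}.
Section \ref{section:Remarks} contains some closing remarks.

\section{Preliminaries}\label{section:Preliminaries}

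Throughout, $0<\eps\leq10^{-5}$. For $k\in\Z/12\Z$ we define affine functions $f_k$ by
$$
f_0=a,\quad f_1=a-c+\eps,\quad f_2=-c,\quad f_3=b-c-\eps,\quad f_4=b,\quad f_5=b-a+\eps,
$$
and $f_{k+6}=-f_k$. For odd $k$, let $\chi(k)=\pm1$ according as $k\equiv\pm1\pmod 4$.
Then
\begin{equation}\label{eq:ThreeTerm}
f_{k-1}+f_{k+1}=
\begin{cases}
3f_k & k \mbox{ even}\\
f_k-\chi(k)\,\eps & k \mbox{ odd}.
\end{cases}
\end{equation}
Let $\omega_k=3$ for even $k$ and $\omega_k=5$ for odd $k$, and put $g_k=f_k/\omega_k$.
The polygon $\Pi_\eps$ is given by the twelve inequalities $g_k\leq 1/2$, which list its
sides in cyclic order. We denote by $v_k$ the vertex at which $g_k=g_{k+1}=1/2$.
The map $T$ is given by
\begin{equation}\label{eq:T}
T(z)=2v_k-z\qquad\mbox{for}\qquad z\in\Omega_k=\{g_k<1/2<g_{k+1}\}.
\end{equation}
The opposite choice of orientation gives a conjugate map, since $\Pi_\eps$ has an axis
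of symmetry.

We recall the definition of quasi-rationality \cite{GutkinSimanyi,Tabachnikov:07}.
The lines through the origin parallel to the sides of a convex polygon divide the plane
into sectors. For all directions within the $r$th sector, the two support lines having
that direction touch the polygon at the same two vertices; let $\vec a_r$ be the vector
joining them. Up to scale there is a unique closed polygon, the {\bf necklace polygon},
whose $r$th side crosses the $r$th sector and has the form $t_r\vec a_r$. The original
polygon is {\bf quasi-rational} if the ratios of the numbers $t_r$ are rational.
Every rational polygon is quasi-rational.

\begin{lemma}\label{lemma:QuasiRational}
The polygon $\Pi_\eps$ is quasi-rational. If $\eps$ is irrational, it is not rational.
\end{lemma}

\proof
The vectors $\vec a_r$ are the vectors $v_k-v_{k+6}$. On such a vector the linear parts
of $g_k$ and $g_{k+1}$ both take the value 1. Thus neither the sectors nor the vectors
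$\vec a_r$ depend on $\eps$, and the numbers $t_r$ are those of $\Pi_0$. The latter
polygon is rational, its vertices being the permutations of $\pm(3/2,-1,-1/2)$.

Sides $1$ and $7$ of $\Pi_\eps$ are parallel, and their lengths are in the ratio
$(1+2\eps)/(1-2\eps)$. In a rational polygon this ratio would be rational.
\endproof

Let $\Gamma=\Q+\Q\eps$. A point $z$ outside $\Pi_\eps$ is {\bf generic} if
$f_k(z)\notin\Gamma$ for all $k$. Generic points are dense. The coordinates of the
vertices lie in $\Gamma$, so the orbit of a generic point is defined for all positive and
negative times, and consists of generic points.

\section{Reduction to a bounded map}\label{section:Reduction}

Consider the triples $(x,y,s)$ with $|x|<3/2$, $|y|<5/2$ and $s=\pm1$. We define a map
$F:(x_n,y_n,s_n)\mapsto(x_{n+1},y_{n+1},s_{n+1})$ by
\begin{equation}\label{eq:F}
\begin{aligned}
y_{n+1}&=y_n-3x_n+5h_n,\\
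s_{n+1}&=(-1)^{h_n}s_n,\\
x_{n+1}&=x_n+y_{n+1}-\eps s_{n+1}+3h'_n,
\end{aligned}
\end{equation}
where the integers $h_n,h'_n\in\{-1,0,1\}$ are determined by the conditions
$|y_{n+1}|<5/2$ and $|x_{n+1}|<3/2$. This map is defined and invertible away from
finitely many segments. A doubly infinite orbit of $F$ is {\bf generic} if none of the
$x_n,y_n$ belongs to $\Gamma$.

\begin{theorem}\label{theorem:F}
The generic orbits of $F$ are periodic, and their periods are bounded by a constant
depending only on $\eps$.
\end{theorem}

In this section we deduce theorem B from theorem \ref{theorem:F}.

\subsection{Flags}

Let $z$ be generic. The indices $k$ with $g_k(z)>1/2$ correspond to the sides visible
from $z$, so they form a non-empty cyclic interval $I$. The indices with $g_k(z)<-1/2$
form the interval $I+6$. We call the {\bf gap} of $z$ the set, possibly empty, of the
indices which come after $I+6$ and before $I$ in increasing cyclic order.
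A {\bf flag} is a pair $(z,k)$ with $k$ in the gap of $z$. For a flag we have
$|g_k(z)|<1/2$ and $g_{k+1}(z)>-1/2$. We order the flags of an orbit first by time, and
then by position within the gap.

\begin{lemma}\label{lemma:Flags}
The flags of a generic orbit of $T$ form a doubly infinite sequence. The successor of
$(z,k)$ is $(z',k')=(T^m z,\,k+1+6m)$, where $m\geq0$ is the integer nearest to
$g_{k+1}(z)$. Moreover
\begin{equation}\label{eq:Successor}
g_{k'-1}(z')=g_k(z)-m,\hskip 30pt g_{k'}(z')=g_{k+1}(z)-m.
\end{equation}
\end{lemma}

\proof
Let $z$ be any generic point of $\Omega_k$, and let $m\geq1$ be the integer nearest to
$g_{k+1}(z)$. From (\ref{eq:T}) we obtain $g_{k+6}(Tz)=g_k(z)-1$ and
$g_{k+7}(Tz)=g_{k+1}(z)-1$. By induction, $T^tz\in\Omega_{k+6t}$ for $0\leq t<m$, and
$$
g_{k+6t}(T^tz)=g_k(z)-t,\qquad g_{k+6t+1}(T^tz)=g_{k+1}(z)-t,\qquad 0\leq t\leq m.
$$
For $t>0$ the first of these numbers is less than $-1/2$. The second exceeds $1/2$ for
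$t<m$, and lies in $(-1/2,1/2)$ for $t=m$. Hence the gap of $T^tz$ is empty for $0<t<m$,
while the gap of $T^mz$ begins with $k+1+6m$.

Now let $(z,k)$ be a flag. If $m=0$, then $k+1$ is also in the gap of $z$, and
(\ref{eq:Successor}) is trivial. If $m\geq1$, then $k$ is the last element of the gap and
$z\in\Omega_k$, so the above computation applies.

The same computation shows that flags occur at arbitrarily large times. It also shows
that if $z\in\Omega_k$ and the gap of $Tz$ is empty, then $Tz\in\Omega_{k+6}$ and
$g_k(z)=g_{k+6}(Tz)+1$. Since $g_k<1/2$ on $\Omega_k$, this cannot happen at every step
of a backward orbit. So flags occur at arbitrarily large negative times too.
\endproof

This lemma holds everywhere outside the polygon, not only at large distances.

\subsection{Proof of theorem B}

Given a generic orbit of $T$, we number its flags $(z_l,k_l)$, $l\in\Z$, in such a way
that $k_l\equiv l\pmod2$. Let $m_l\geq0$ be the corresponding integers, and let
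$\varphi_l=f_{k_l}(z_l)$, so that $|\varphi_l|<\omega_l/2$.
Equations (\ref{eq:Successor}) become
\begin{equation}\label{eq:Neighbours}
f_{k_l+1}(z_l)=\varphi_{l+1}+\omega_{l+1}m_l,\hskip 30pt
f_{k_l-1}(z_l)=\varphi_{l-1}-\omega_{l+1}m_{l-1}.
\end{equation}
Put
$$
x_n=(-1)^n\varphi_{2n},\qquad y_n=(-1)^n\varphi_{2n-1},\qquad s_n=(-1)^n\chi(k_{2n-1}).
$$
We insert (\ref{eq:Neighbours}) in (\ref{eq:ThreeTerm}), for $l=2n$ and for $l=2n+1$.
This gives the first and third equations of (\ref{eq:F}), with
\begin{equation}\label{eq:h}
h_n=(-1)^n(m_{2n}-m_{2n-1}),\hskip 30pt h'_n=(-1)^n(m_{2n+1}-m_{2n}).
\end{equation}
The second equation follows from $k_{2n+1}-k_{2n-1}=2+6(m_{2n-1}+m_{2n})$.
Thus $(x_n,y_n,s_n)$ is a generic orbit of $F$.

By theorem \ref{theorem:F}, all such orbits have a common even period $N$, not
necessarily minimal. Then $\varphi_l$ has period $2N$, and by (\ref{eq:h}) so has
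$m_{l+1}-m_l$. Hence $m_{l+2N}-m_l$ is independent of $l$, and it must vanish because
$m_l\geq0$ for all $l\in\Z$. Consequently $k_{l+2N}-k_l$ is independent of $l$, and
$k_{l+24N}=k_l$. By (\ref{eq:Neighbours}), the point $z_l$ is determined by $k_l$,
$\varphi_l$, $\varphi_{l+1}$ and $m_l$. Therefore $z_{l+24N}=z_l$.

A gap has at most five elements, so the time $m_l+\cdots+m_{l+24N-1}$ separating these
two flags is positive, and the orbit is periodic. Since $|m_{l+1}-m_l|\leq1$, the period
is at most $24N(m_l+24N)$, for any $l$. A generic point $z$ reaches a flag within
$O(1+|z|)$ iterations, each of which changes the norm by a bounded amount. For that flag
$m_l=O(1+|z|)$. So the period of a generic point is at most $C_0(1+|z|)$, for some
constant $C_0$.

Finally, let $z$ be any point at which all positive iterates of $T$ are defined. The
first $2C_0(2+|z|)$ reflections are the same throughout a small neighbourhood of $z$.
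This neighbourhood contains a generic point, of period $t\leq C_0(2+|z|)$. On the
neighbourhood $T^{2t}$ is a translation with a fixed point, whence $T^{2t}z=z$. This is
the required bound, with $C=4C_0$. The statement on cells follows, since there are only
finitely many periodic sequences of vertices with bounded period.
\endproof

\section{The third iterate}\label{section:Automaton}

From now on we deal only with generic orbits of $F$. We let
$$
u=6\eps,\hskip 40pt U=1/u>10^4.
$$

\subsection{Lifts and symmetries}

Given an orbit, we choose real numbers $\alpha_0\equiv x_0$ and
$\delta_0\equiv y_0\pmod1$, and we define, for all $n\in\Z$,
\begin{equation}\label{eq:Lift}
\delta_{n+1}=\delta_n-3\alpha_n,\hskip 30pt
\alpha_{n+1}=\alpha_n+\delta_{n+1}-\eps s_{n+1}.
\end{equation}
We call this a {\bf lift} of the orbit. The numbers $i_n=x_n-\alpha_n$ and
$j_n=y_n-\delta_n$ are integers, and
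\begin{equation}\label{eq:Integers}
j_{n+1}=j_n-3i_n+5h_n,\qquad s_{n+1}=(-1)^{h_n}s_n,\qquad
i_{n+1}\equiv i_n+j_{n+1}\pmod 3.
\end{equation}
From (\ref{eq:Lift}) we obtain
\begin{equation}\label{eq:Delta}
\alpha_n=\frac{\delta_n-\delta_{n+1}}3,\hskip 30pt
\delta_{n-1}+\delta_n+\delta_{n+1}=\frac{u}{2}\,s_n.
\end{equation}
The {\bf position} of the lift at time $n$ is the point
$w_n=(\delta_n,\delta_{n+1})\in\R^2$. By (\ref{eq:Delta}),
\begin{equation}\label{eq:Step}
w_{n+3}-w_n=\frac u2\,(s_{n+2}-s_{n+1},\ s_{n+3}-s_{n+2})\ \in\ u\Z^2.
\end{equation}
We measure positions with the hexagonal norm
$\|(\xi,\eta)\|=\max(|\xi|,|\eta|,|\xi+\eta|)$, for which $\|w_{n+3}-w_n\|\leq u$.

\begin{lemma}\label{lemma:Finite}
If, for some lift, the positions $w_{3n}$, $n\geq0$, lie in a set of diameter at most
$2$, then the orbit is periodic, with period at most $90(2U+1)^2$.
\end{lemma}

\proof
By (\ref{eq:Step}) these positions take at most $(2U+1)^2$ values. A position determines
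$x$ and $y$ modulo 1, which leaves $3\cdot5\cdot2$ possibilities for $(x,y,s)$.
Since $F$ is invertible, the result follows.
\endproof

The following operations transform a lifted orbit into a lifted orbit. They preserve
periodicity, and the period.
\begin{enumerate}
\item {\bf Change of lift.} This adds to $w_0$ an arbitrary vector of the lattice
$\Lambda=\{(\xi,\eta)\in\Z^2:\xi\equiv\eta\pmod3\}$.
\item {\bf Shift of time.} This replaces $w_0$ by $Rw_0\pm(0,u/2)$, where
$R(\xi,\eta)=(\eta,-\xi-\eta)$.
\item {\bf Negation} of all variables, including $s$. This replaces $w_0$ by $-w_0$.
\item {\bf Reversal of time,} defined by
$$
\tilde y_n=y_{-n},\quad \tilde\delta_n=\delta_{-n},\quad \tilde s_n=s_{-n},\quad
\tilde x_n=-x_{-n-1},\quad\tilde\alpha_n=-\alpha_{-n-1}.
$$
Substitution shows that (\ref{eq:F}) and (\ref{eq:Lift}) are preserved. This replaces
$w_0$ by $Sw_0\pm(0,u/2)$, where $S(\xi,\eta)=(\xi,-\xi-\eta)$.
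\end{enumerate}
The maps $R$, $S$ and $-{\rm Id}$ generate the symmetry group ${\cal G}$, of order 12,
of the hexagon $\|w\|\leq1$. The translates of this hexagon by $\Lambda$ tile the plane.

\subsection{Transition table}

We introduce scaled coordinates $(p,q)$ for the position $w_0$:
\begin{equation}\label{eq:pq}
\delta_0=1+up,\qquad \delta_1=-\frac12-uq,\qquad\mbox{so that}\qquad
\alpha_0=\frac12+\frac u3(p+q).
\end{equation}
By genericity, none of $p$, $q$, $p+q$ is an integer. We distinguish three {\bf zones}:
$$
{\rm I}:\ q<0,\hskip 30pt {\rm II}:\ q>0,\ p+q<0,\hskip 30pt {\rm III}:\ q>0,\ p+q>0.
$$
We shall need the third iterate only over two regions. The first is
\begin{equation}\label{eq:R1}
{\cal R}_1:\qquad -0.3\,U\leq p\leq-0.05\,U,\qquad \tfrac34p\leq q\leq0.4\,U.
\end{equation}
The second, ${\cal R}_2$, consists of the points within distance $1/100$ of the segment
$$
Z_2=\{(\xi,-\xi):\ 7/8\leq\xi\leq1\},
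$$
and it is contained in zone III. We claim that if $w_0\in{\cal R}_1\cup{\cal R}_2$, then
\begin{equation}\label{eq:Ranges}
\tfrac12<\delta_0,\delta_3<\tfrac32,\qquad -\tfrac32<\delta_1<\tfrac12,\qquad
-\tfrac12<\alpha_0<\tfrac32,\qquad |\delta_2|,|\alpha_1|,|\alpha_2|<\tfrac12.
\end{equation}
Indeed $|\delta_3-\delta_0|\leq u$ and $\delta_2=-\frac12+u(q-p)\pm\frac u2$.
On ${\cal R}_1$ we have $\delta_0\in[0.7,0.95]$, $\delta_1\in[-0.9,-0.275]$ and
$u(q-p)\in[0.0125,0.7]$. On ${\cal R}_2$ we have $\delta_0,-\delta_1\in[0.865,1.01]$ and
$|\delta_2|<0.02$. The bounds for the $\alpha$'s then follow from (\ref{eq:Delta}).

The conditions $|i_n+\alpha_n|<3/2$ and $|j_n+\delta_n|<5/2$ now read
\begin{equation}\label{eq:Windows}
\begin{array}{l}
-3\leq j_0,j_3\leq1,\qquad -2\leq j_2\leq2,\qquad -1\leq i_1,i_2\leq1,\\[4pt]
-2\leq j_1\leq2\ \mbox{ in zone I},\qquad -1\leq j_1\leq3\ \mbox{ in zones II, III},\\[4pt]
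-1\leq i_0\leq1\ \mbox{ in zones I, II},\qquad -2\leq i_0\leq0\ \mbox{ in zone III}.
\end{array}
\end{equation}
We call $(i_0\bmod3,\ j_0)$ the {\bf type} at time 0; there are fifteen types. The type
and the zone determine, through (\ref{eq:Integers}) and (\ref{eq:Windows}), the type at
time 3 and the relative signs $s_t/s_0$, $t=1,2,3$. By (\ref{eq:Step}) they also
determine the vector $\Delta$ such that $(p,q)$ increases by
$$
s_0\Delta=\tfrac12(s_2-s_1,\ s_2-s_3).
$$

In every zone, the five types $(0,0)$, $(0,\pm1)$, $(-1,-1)$, $(-1,-2)$ return to
themselves with $h_0=h_1=h_2=0$, so that neither the sign nor the position changes.
The other ten types are named in table \ref{table:Transitions}, which lists their
transitions.

\begin{table}[ht]
$$
\begin{array}{l|l|cc|c|c|c}
\mbox{type}&\mbox{zone}&(i_1,j_1)&(i_2,j_2)&\mbox{signs}&\mbox{new type}&\Delta\\ \hline
\sA=(1,-3)&{\rm I,II}&(0,-1)&(-1,-1)&{-}{-}{+}&\sB&(0,-1)\\
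&{\rm III}&(1,3)&(1,0)&{+}{+}{+}&\sA&(0,0)\\
\sB=(-1,-3)&{\rm all}&(-1,0)&(0,-2)&{+}{-}{-}&\sC&(-1,0)\\
\sC=(1,-2)&{\rm I,II}&(1,0)&(0,2)&{-}{+}{-}&\sD&(1,1)\\
&{\rm III}&(0,-1)&(-1,-1)&{-}{-}{+}&\sB&(0,-1)\\
\sD=(0,-3)&{\rm all}&(-1,2)&(-1,0)&{-}{+}{-}&\sE&(1,1)\\
\sE=(0,-2)&{\rm I}&(1,-2)&(1,0)&{+}{-}{-}&\sA&(-1,0)\\
&{\rm II,III}&(0,3)&(1,-2)&{-}{+}{-}&\sG&(1,1)\\
\sG=(1,0)&{\rm I,II}&(0,2)&(-1,2)&{-}{-}{+}&\sH&(0,-1)\\
&{\rm III}&(-1,1)&(1,-1)&{-}{+}{-}&\sW&(1,1)\\
\sH=(-1,0)&{\rm I}&(0,-2)&(1,-2)&{-}{-}{+}&\sG&(0,-1)\\
&{\rm II,III}&(-1,3)&(0,1)&{+}{-}{-}&\sK&(-1,0)\\
\sK=(1,1)&{\rm I}&(-1,-2)&(0,1)&{+}{+}{+}&\sK&(0,0)\\
&{\rm II}&(1,3)&(1,0)&{-}{-}{-}&\sA&(0,0)\\
&{\rm III}&(0,2)&(-1,2)&{-}{-}{+}&\sH&(0,-1)\\
\sV=(1,-1)&{\rm I,II}&(-1,1)&(1,-1)&{-}{+}{-}&\sW&(1,1)\\
&{\rm III}&(1,0)&(0,2)&{-}{+}{-}&\sD&(1,1)\\
\sW=(-1,1)&{\rm all}&(1,-1)&(-1,1)&{-}{+}{-}&\sV&(1,1)
\end{array}
$$
\caption{\label{table:Transitions}\small
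Three iterations of $F$. The signs are $s_1/s_0$, $s_2/s_0$, $s_3/s_0$, and the point
$(p,q)$ moves by $s_0\Delta$.}
\end{table}

For instance, in the first row $j_0-3i_0=-6$, so $j_1=-1$, the sign changes, and $i_1=0$.
Next $j_1-3i_1=-1=j_2$, the sign is kept, and $i_2=-1$. Finally $j_2-3i_2=2$, so
$j_3=-3$, the sign changes again, and $i_3\equiv-1$.

A {\bf state} consists of a type, a sign $s$, and a point $(p,q)$. We regard the above
rules as defining an {\bf automaton} $M$ on the states, for all values of $(p,q)$.
Over ${\cal R}_1\cup{\cal R}_2$, a state describes exactly one point of a lifted orbit,
and $M$ describes its image after three iterations. The states we shall meet differ from
a generic one by integer shifts of $(p,q)$. They are again generic, because
(\ref{eq:Lift}) modulo $\Gamma$ involves neither type nor sign.
Since the lifted dynamics is invertible, we have the following principle:
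\begin{quote}
$(*)$\quad A lifted orbit that meets an orbit of $M$ over ${\cal R}_1\cup{\cal R}_2$
follows it, in both directions of time, for as long as the latter stays over
${\cal R}_1\cup{\cal R}_2$.
\end{quote}

\section{Orbits of the automaton}\label{section:Tracks}

We use the integer coordinates
$$
Q=\lfloor q\rfloor,\hskip 40pt P=\lfloor p+q\rfloor-\lfloor q\rfloor.
$$
They have the same increments as $(p,q)$, so the number $p-P\in(-1,1)$ is constant along
an orbit of $M$. Zone I is given by $Q<0$, zone II by $Q\geq0>P+Q$, and zone III by
$Q\geq0$, $P+Q\geq0$. With the fractional parts of $p$ and $q$ fixed, we write
${\sf X}^s(P,Q)$ for the state of type ${\sf X}$ and sign $s$.

A state is {\bf running} if it has type $\sA$ and lies in zone I or II, or if it has
type $\sH$ and lies in zone I.

\begin{lemma}\label{lemma:Idle}
Up to and including its first running state, a forward orbit of $M$ changes $p$ and $q$
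by at most $5$. If there is no running state, the same bound holds for all time.
\end{lemma}

\proof
The five unnamed types are stationary, as are $\sA$ in zone III and $\sK$ in zone I.
Otherwise the table shows that, before reaching a running state, an orbit can visit the
three groups of types
$$
\{\sB,\sC\},\qquad\{\sD,\sE,\sG,\sV,\sW\},\qquad\{\sH,\sK\}
$$
only in this order. Within the first group the orbit follows the cycle
$$
\sB^s(P,Q)\to\sC^{-s}(P-s,Q)\to\sB^{-s}(P-s,Q+s)\to\sC^s(P,Q+s)\to\sB^s(P,Q),
$$
and within the third group it follows the same cycle, with $\sH,\sK$ in place of
$\sB,\sC$. Within the second group each step adds $s(1,1)$ and reverses $s$.
So each of the three groups, and each of at most two moves out of a group, changes a
coordinate by at most 1. The exit from the third group does not change the position.
\endproof

\subsection{Tracks}

We write $\rightsquigarrow$ for a finite number of steps of $M$.

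\begin{lemma}\label{lemma:Moves}
For $P\leq-10$ the following transitions hold:
$$
\begin{array}{lll}
{\rm(a)}&\sA^s(P,Q)\rightsquigarrow\sA^s(P,Q-s)&Q<s;\\
{\rm(b)}&\sH^s(P,Q)\rightsquigarrow\sH^s(P,Q-2s)&Q<0;\\
{\rm(c)}&\sH^-(P,Q)\rightsquigarrow\sA^-(P+1,Q)&Q=0,1;\\
{\rm(d)}&\sA^-(P,Q)\rightsquigarrow\sA^-(P+3,Q+3)&Q\geq-1,\ P+Q\leq-7;\\
{\rm(e)}&\sA^-(P,Q)\rightsquigarrow\sA^+(P+d,Q+d)\qquad&-6\leq P+Q\leq-1;\\
{\rm(f)}&\sA^+(P,Q)\rightsquigarrow\sA^+(P-3,Q-3)&Q\geq3,\ P+Q\leq-1;\\
{\rm(g)}&\sA^+(P,Q)\rightsquigarrow\sH^+(P-2,Q-3)&Q=1,2.
\end{array}
$$
In {\rm(e)}, $d=-4-2\lfloor(P+Q)/2\rfloor$.
\end{lemma}

\proof
In this proof positions are written relative to $(P,Q)$. Outside zone III the table gives
\begin{equation}\label{eq:ChainI}
\sA^s(0,0)\to\sB^s(0,-s)\to\sC^{-s}(-s,-s)\to\sD^s(-2s,-2s)\to\sE^{-s}(-s,-s).
\end{equation}
If the last state is in zone I, it is followed by $\sA^s(0,-s)$, which proves (a).
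Under the rules of zone II, the chain continues instead as
\begin{equation}\label{eq:ChainII}
\to\sG^s(-2s,-2s)\to\sH^s(-2s,-3s)\to\sK^{-s}(-3s,-3s)\to\sA^s(-3s,-3s).
\end{equation}
This proves (d), (f) and (g), and the last two steps prove (c). For (b) the chain is
$\sH^s(0,0)\to\sG^s(0,-s)\to\sH^s(0,-2s)$.

In case (e) we have $Q\geq4$, and zone I is not met. The orbit follows
(\ref{eq:ChainI}) and (\ref{eq:ChainII}), with $s=-1$, until a state of type $\sC$, $\sG$
or $\sK$ falls in zone III. For $P+Q\in\{-2,-1\}$ it goes on as
\begin{align*}
&\sC^+(1,1)\to\sB^+(1,0)\to\sC^-(0,0)\to\sD^+(-1,-1)\to\sE^-(0,0)\\
&\qquad\to\sG^+(-1,-1)\to\sH^+(-1,-2)\to\sK^-(-2,-2)\to\sA^+(-2,-2).
\end{align*}
For $P+Q\in\{-4,-3\}$ it goes on as
\begin{align*}
&\sG^-(2,2)\to\sW^+(1,1)\to\sV^-(2,2)\to\sD^+(1,1)\to\sE^-(2,2)\\
&\qquad\to\sG^+(1,1)\to\sH^+(1,0)\to\sK^-(0,0)\to\sA^+(0,0).
\end{align*}
For $P+Q\in\{-6,-5\}$ it goes on as
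$$
\sK^+(3,3)\to\sH^+(3,2)\to\sK^-(2,2)\to\sA^+(2,2).
$$
Thus $d=-2,0,2$, respectively, as stated.
\endproof

We now assemble these transitions. Let $L\leq-30$ be an integer, and let
$e\in\{-1,0,1\}$. The {\bf track} with parameters $(L,e)$ is the following doubly
infinite orbit of $M$ through $\sA^-(L+e,e)$.

The past of this state is the {\bf incoming leg} of the track. It is given by (a), (b)
and (c), and it passes through the states
\begin{equation}\label{eq:In}
\begin{array}{lll}
e=-1:&\sA^-(L-1,Q),&Q=\ldots,-3,-2,-1;\\
e=0:&\sH^-(L-1,Q),&Q=\ldots,-4,-2,0;\\
e=1:&\sH^-(L,Q),&Q=\ldots,-3,-1,1.
\end{array}
\end{equation}
By (d) the orbit then visits $\sA^-(L+Q,Q)$ for $Q=e,e+3,\ldots$, until
$-6\leq L+2Q\leq-1$. By (e) it is reflected to $\sA^+(L+Q',Q')$, where again
$-6\leq L+2Q'\leq-1$, and $Q+Q'=-4-2\lfloor L/2\rfloor$. By (f) it returns to
$\sA^+(L+e',e')$, where $e'\in\{0,1,2\}$ is determined by
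\begin{equation}\label{eq:Congruence}
e+e'\equiv\lfloor L/2\rfloor-1\pmod3.
\end{equation}
The rest of the orbit is the {\bf outgoing leg}. It is given by (g), (a) and (b), and it
passes through the states
\begin{equation}\label{eq:Out}
\begin{array}{lll}
e'=0:&\sA^+(L,Q),&Q=0,-1,-2,\ldots;\\
e'=1:&\sH^+(L-1,Q),&Q=-2,-4,-6,\ldots;\\
e'=2:&\sH^+(L,Q),&Q=-1,-3,-5,\ldots.
\end{array}
\end{equation}

For each $L$, the congruence (\ref{eq:Congruence}) is a bijection between the values of
$e$ and those of $e'$. So the above description shows that {\it every running state with
$P\leq-40$ lies on a track}. From the chains in the proof of lemma \ref{lemma:Moves} we
also see that all states of a track satisfy
\begin{equation}\label{eq:Shape}
|P-\max(Q,0)-L|\leq2,\hskip 40pt P+Q\leq1.
\end{equation}

\subsection{The barrier}

A state is {\bf marked} if it has type $\sD$, $\sG$ or $\sH$, with $P\leq-50$ and
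$Q\leq-3$. A marked state $\sD^s(P,Q)$ is reached in three steps from $\sA^s(P+2s,Q+2s)$,
and $\sG^s(P,Q)$ in one step from $\sH^s(P,Q+s)$. Hence every marked state lies on a
track: on the incoming leg if $s=-1$, and on the outgoing leg if $s=+1$. Conversely, if
$L\leq-60$, each leg has one marked state for every $Q\leq-3$.

We define the {\bf label} of a marked state to be the real number
\begin{equation}\label{eq:Label}
\lambda=p+\kappa,\hskip 30pt
\kappa=\begin{cases}1&\mbox{for }\sD^+\\ -2&\mbox{for }\sD^-\\
0&\mbox{for }\sG^\pm,\ \sH^\pm.\end{cases}
\end{equation}
The label is constant along each leg, and it is never an integer.

\begin{theorem}\label{theorem:Barrier}
The labels of the two legs of a track differ from $L$ by less than $2$, and they lie in
the same connected component of $\R\setminus(2+6\Z)$.
\end{theorem}

\proof
We have $\lambda=(P+\kappa)+\theta$, where $\theta=p-P\in(-1,1)$ is the same on both
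legs. From (\ref{eq:ChainI}), (\ref{eq:In}) and (\ref{eq:Out}) we find that $P+\kappa$
equals
$$
\begin{cases}L&e=1\\ L-1&e\neq1\end{cases}\quad\mbox{on the incoming leg,}\qquad
\begin{cases}L&e'=2\\ L-1&e'\neq2\end{cases}\quad\mbox{on the outgoing leg.}
$$
This proves the first assertion. Suppose that an integer $\nu\equiv2\pmod6$ separates
the two labels. Then the labels are distinct, and $L-1+\theta<\nu<L+\theta$. Hence $L$ is
$\nu$ or $\nu+1$, and $\lfloor L/2\rfloor\equiv1\pmod3$. By (\ref{eq:Congruence}) we have
$e+e'\equiv0\pmod3$, so that $e=1$ if and only if $e'=2$. But then the two labels are
equal, a contradiction.
\endproof

\section{Confinement}\label{section:Confinement}

In this section we prove theorem \ref{theorem:F}. An orbit which leaves ${\cal R}_1$
along an outgoing leg meets a second wall, the mirror image of the first one. We treat
this second reflection by reversing time.

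\subsection{Motion between the two walls}

Reversal of time keeps $p$, $s$ and $j_0$. It replaces $i_0$ by
$-i_{-1}\equiv j_0-i_0\pmod3$ and, by (\ref{eq:Delta}), it replaces $q$ by
$$
\tilde q=p-\frac s2-q.
$$
Thus it fixes the type $\sD$, and it exchanges $\sG$ and $\sH$. A marked state will be
called {\bf central} if
$$
|q-\tilde q|\leq50\qquad\mbox{and}\qquad -\frac U4-40\leq\lambda\leq-\frac U8+40.
$$
By the above remarks, reversal transforms a central state into a central state with the
same sign and the same label.

We say that a track is {\bf admissible} if $-U/4-50\leq L\leq-U/8+50$. By theorem
\ref{theorem:Barrier}, the track of a central state is admissible. From (\ref{eq:Shape})
we obtain $L-2\leq P\leq L/2+2$ and $Q\leq1-P$. Since $U>10^4$, it follows that an
admissible track satisfies all inequalities in (\ref{eq:R1}), with the exception of
$q\geq3p/4$. On a leg, $p$ varies by at most 2, and $q$ is monotonic up to errors of at
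most 2. At a central state $|q-p/2|<26$, whereas $p/2-3p/4>U/40$. So the remaining
inequality fails only far beyond the central states, and {\it the part of an admissible
track lying between two central states is over ${\cal R}_1$}.

\begin{lemma}\label{lemma:Trap}
Let $J$ be a component of $\R\setminus(2+6\Z)$ contained in $[-U/4-40,\,-U/8+40]$.
If at time $0$ a lifted orbit is in a central state with label in $J$, then
$\|w_{3n}\|\leq1$ for all $n\geq0$.
\end{lemma}

\proof
Note that $\|w\|\leq0.95$ on ${\cal R}_1$. By induction, it suffices to show that at some
later time, divisible by 3, the orbit is again in a central state with label in $J$, and
that the stated bound holds until then.

If $s_0=-1$, the initial state lies on the incoming leg of an admissible track. By theorem
\ref{theorem:Barrier} the outgoing leg has its label in $J$, and so it contains a central
state. By $(*)$ the orbit follows the track to that state, remaining over ${\cal R}_1$.

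If $s_0=+1$, we reverse time. At time 0 the reversed orbit is in a central state of sign
$+1$ with label in $J$, and this state lies on the outgoing leg of an admissible track.
By theorem \ref{theorem:Barrier} and $(*)$, at some time $-3t<0$ the reversed orbit is in
a central state of the incoming leg, with label in $J$. At the intermediate times
divisible by 3 it is over ${\cal R}_1$. Reversing again, we find that at time $3t$ the
original orbit is in a central state with label in $J$, and that
$\|w_{3n}\|\leq0.95+u/2$ for $0\leq n\leq t$.
\endproof

\subsection{Proof of theorem \ref{theorem:F}}

Consider the two segments
$$
Z_1=\{(7/8,\eta):\ -7/8\leq\eta\leq-7/16\},\qquad Z_2=\{(\xi,-\xi):\ 7/8\leq\xi\leq1\},
$$
and let $Z=\Lambda+{\cal G}(Z_1\cup Z_2)$. The set ${\cal G}Z_1$ is the hexagonal curve
$\|w\|=7/8$, and ${\cal G}Z_2$ consists of six segments joining its vertices to those of
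the tile $\|w\|\leq1$. So a component of $\R^2\setminus Z$ is either the interior of one
of the smaller hexagons, or the union of two trapezia along a common side of two tiles.
Each component has diameter at most 2.

Take a lift of a generic orbit. If all positions $w_{3n}$, $n\geq0$, lie in one
component, then lemma \ref{lemma:Finite} applies. Otherwise, by (\ref{eq:Step}), one of
them is within distance $u$ of $Z$. We make this the position at time 0, and we apply
the operations $(i)$--$(iv)$, using at most two shifts and one reversal. In this way we
may assume that $w_0$ is within distance $3u$ of $Z_1$ or of $Z_2$.

Suppose that $w_0$ is near $Z_2$. Changing $p$ and $q$ by at most 5 keeps the position in
${\cal R}_2$, hence in zone III, where there are no running states. By lemma
\ref{lemma:Idle} and $(*)$, all positions $w_{3n}$, $n\geq0$, lie in ${\cal R}_2$, and
lemma \ref{lemma:Finite} applies.

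Suppose that $w_0$ is near $Z_1$. Changing $p$ and $q$ by at most 5 keeps them in the
range
\begin{equation}\label{eq:Start}
\left|p+\frac U8\right|\leq8,\hskip 30pt -\frac U{16}-8\leq q\leq\frac{3U}8+8,
\end{equation}
which is contained in ${\cal R}_1$. By lemma \ref{lemma:Idle}, either the orbit stays in
this range for ever, and lemma \ref{lemma:Finite} applies, or it reaches a running state
satisfying (\ref{eq:Start}). Such a state lies on a track. From (\ref{eq:Shape}) we have
$2P-3\leq L\leq P+2$, whence
$$
-\frac U4-21\leq L\leq-\frac U8+11.
$$
So the track is admissible, and the component $J$ containing its labels satisfies the
hypothesis of lemma \ref{lemma:Trap}. By (\ref{eq:Start}), the running state has
$q-\tilde q\geq-25$. Therefore the outgoing leg contains a central state which is yet to
be visited, and the track stays over ${\cal R}_1$ until it gets there. The orbit reaches
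this state by $(*)$. Lemma \ref{lemma:Trap} now shows that lemma \ref{lemma:Finite}
applies from that time on.

In all cases the orbit is periodic, with period at most $90(2U+1)^2$.
\endproof

This completes the proof of theorems A and B.

\section{Concluding remarks}\label{section:Remarks}

The bound $10^{-5}$ was chosen to keep the estimates simple, and we have not tried to
improve it. Negative values of $\eps$ are covered by the identity
$\Pi_{-\eps}=-\Pi_\eps$.

The periodicity of $\Pi_\eps$ does not come from the persistence of the periodic orbits
of the lattice polygon $\Pi_0$. For example, at $\eps=0$ the point $(0,3,-3)$ has period
8, with the vertex sequence $v_0,v_8,v_3,v_{11},v_6,v_2,v_9,v_5$. For small $\eps\neq0$,
the composition of these eight half-turns is the translation by $-4\eps(2,-1,-1)$.
Nearby orbits therefore drift across the former cell before they close, and the constant
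$C$ in theorem B is at least of order $1/\eps$.

Each side of $\Pi_\eps$ is parallel to the opposite one. This is what allows the polygon
to vary while the vectors $\vec a_r$ stay fixed. Our examples do not decide the question
of Gutkin and Sim\'anyi under the additional hypothesis that no two sides are parallel.

\end{document}
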